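\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of Exponential Accuracy\\ for Semiclassical Wave Packet Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hagedorn and Joye showed that, for analytic potentials, a finite sum of
semiclassical wave packets follows the solution of
$$
i\hbar\,\partial_t\Psi\ =\ -\frac{\hbar^2}{2}\,\Delta\Psi+V\Psi
$$
on bounded time intervals with an error of order $\exp\{-\gamma/\hbar\}$. We
give a short proof of their theorem, for the same approximation and under the
same hypotheses. It consists of one application of Gronwall's inequality in a
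fixed weighted norm, and it gives explicit constants. Their theorem for times
of order $|\log\hbar|$ follows from the same estimate.
\end{abstract}

\section{Introduction}

This paper gives a new proof of the theorem of Hagedorn and Joye \cite{HJ1} on
exponentially accurate approximate solutions of the Schr\"odinger equation
\begin{equation}\label{sch}
i\hbar\,\partial_t\Psi\ =\ H\Psi,\qquad H\ =\ -\frac{\hbar^2}{2}\,\Delta+V,
\end{equation}
in $L^2(\R^d)$. The potential $V$ is real, smooth, and bounded below.

The approximation is attached to a solution of the classical system
\begin{equation}\label{newton}
\dot a=\eta,\quad \dot\eta=-\nabla V(a),\quad \dot A=iB,\quad
\dot B=iV^{(2)}(a)A,\quad \dot S=\tfrac12|\eta|^2-V(a).
\end{equation}
Here $a,\eta\in\R^d$, $V^{(2)}$ is the Hessian, $S(0)=0$, and $A,B$ are complex
$d\times d$ matrices whose initial values obey
\begin{equation}\label{cond}
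A^tB-B^tA=0,\qquad A^*B+B^*A=2I.
\end{equation}
Conservation of energy gives
$|\eta(t)|\le u:=(|\eta(0)|^2+2V(a(0))-2\inf V)^{1/2}$, so the solution exists
for all times. It determines an orthonormal basis $\{\phi_j(t)\}$ of
Hagedorn wave packets, labelled by multi-indices $j$. We recall their definition in
Section 2. Let $\Psi(t)=e^{-itH/\hbar}\Psi(0)$, where
\begin{equation}\label{init}
\Psi(0)\ =\ \sum_{|j|\le J}c_j(0)\,\phi_j(0),\qquad
\sum_{|j|\le J}|c_j(0)|^2=1.
\end{equation}
For an integer $l\ge1$, put $L=J+3l-3$ and $y=x-a(t)$, and define
\begin{equation}\label{app}
Z\ =\sum_{3\le|m|\le l+1}\frac{\partial^mV(a(t))}{m!}\,y^m,\qquad\qquad
\psi_l(t)\ =\ \sum_{|j|\le L}c_j(t)\,\phi_j(t).
\end{equation}
The coefficients solve the finite system
\begin{equation}\label{ode}
i\hbar\,\dot c_k(t)\ =\ \sum_{|j|\le L}
\langle\phi_k(t),Z\phi_j(t)\rangle\,c_j(t),\qquad |k|\le L,
\end{equation}
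with $c_j(0)$ as in (\ref{init}) for $|j|\le J$ and $c_j(0)=0$ otherwise. The
matrix of this system is Hermitian, so $\|\psi_l(t)\|=1$.

The main theorem is the following.

\begin{thm}\label{main}
Let $V:\R^d\to\R$ be bounded below. Assume that $V$ extends analytically to
$D=\{z\in\C^d:\ |\mathrm{Im}\,z_i|<\delta,\ 1\le i\le d\}$, and that for some
$M,\tau>0$,
$$
|V(z)|\ \le\ M\exp(\tau|z|^2),\qquad z\in D.
$$
Fix a solution of (\ref{newton})--(\ref{cond}) and $T>0$. There is a $g_*>0$
with the following property. If $0<g\le g_*$, $\hbar>0$, and
$l=\max\{1,\lfloor g/\hbar\rfloor\}$, then for every initial state (\ref{init}),
\begin{equation}\label{goal}
\sup_{|t|\le T}\|\psi_l(t)-\Psi(t)\|\ \le\
25\,e^J(J+1)^{d/2}\,\exp\{-g/(2\hbar)\}.
\end{equation}
\end{thm}

\noindent
{\bf Remarks}\quad 1.\quad This is Theorem 1.1 of \cite{HJ1}, with explicit
values of the constants $C$ and $\gamma$ that appear there. The function
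$\psi_l$ and the choice $l=\lfloor g/\hbar\rfloor$ are the ones used in that
paper. A formula for $g_*$ is given in (\ref{gstar}).\\[5pt]
2.\quad The idea of the proof is a comparison of two exponents. Give the
coefficient $c_j$ the weight $e^{|j|}$. On wave packets with $|j|$ at most of
order $g/\hbar$, multiplication by $y_i$ has size $O(g^{1/2})$, even in the weighted
norm. Since $Z$ begins with cubic terms, it has size $O(g^{3/2})$. The weighted
norm of $\psi_l$ therefore grows by at most $\exp\{Cg^{3/2}T/\hbar\}$. The error
that $\psi_l$ leaves in (\ref{sch}) is smaller than this norm by a factor
of order $\exp\{-g/\hbar\}$. For small $g$, the second exponent wins.

\medskip
The same estimate covers logarithmically long times, and gives Theorem 1.2 of
\cite{HJ1} in the following form.

\begin{thm}\label{long}
In Theorem \ref{main}, strengthen the growth condition to
$|V(z)|\le M\exp(\tau|z|)$ on $D$, and assume $\|A(t)\|\le Ne^{\lambda|t|}$ for
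some $N,\lambda>0$ and all $t$. Let $T'>0$ and $\sigma>0$ satisfy
$\sigma+(6\lambda+2\tau u)\,T'<1$, and take
$l=\max\{1,\lfloor\hbar^{-\sigma}\rfloor\}$. Then there is a $C'$, independent
of $\hbar$, such that
$$
\|\psi_l(t)-\Psi(t)\|\ \le\ C'\exp\{-1/(2\hbar^{\sigma})\}
\qquad\mbox{for }\ |t|\le T'|\log\hbar|.
$$
\end{thm}

Wave packet approximations with errors of any fixed order in $\hbar$ were
obtained by Hagedorn \cite{H1,H2} and by Combescure and Robert \cite{CR}; see
\cite{LL} for a survey. The proof of exponential accuracy in \cite{HJ1} expands
(\ref{ode}) in a Dyson series, bounds products of matrices entry by entry,
counts the terms that occur, and uses pointwise bounds for Hermite polynomials.

Hagedorn and Joye gave a second proof in \cite{HJ2}, for a different
approximation. There the coefficients are expanded in powers of $\hbar^{1/2}$.
Each order is split further according to the number of time integrations, and
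the pieces are bounded by induction before the series is optimally truncated.
That paper also obtains the time scale $|\log\hbar|/(6\lambda)$ in the limit of
small $\tau$. Robert \cite{R} proves analytic and Gevrey estimates for
asymptotic solutions by means of the Fourier--Bargmann transform. The proof
below needs no expansion of the solution, and hence no estimates on the terms
of one.

Several of our ingredients are borrowed. The use of Cauchy estimates and
Duhamel's formula, and the division of the error into a Taylor part and a
truncation part, follow \cite{HJ1}. Our inequality (\ref{mono}) is a weighted
version of the first lemma in Section 5 of \cite{HJ2}. Exponential weights are a
classical device, associated with Combes and Thomas \cite{CT}. They have been
combined with Gronwall's inequality to control the number of excitations in Bose
gases by Nam and Rademacher \cite{NR}, and along mean-field dynamics by
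Ginzburg, Rademacher, and De Palma \cite{GRP}. What we add is the observation
in Remark 2, together with the fact that one weighted norm controls both parts
of the error.

In Section 2 we deduce Theorem \ref{main} from a lemma on multiplication
operators. Section 3 contains the proof of the lemma, and Section 4 that of
Theorem \ref{long}.

\section{Proof of Theorem 1.1}

We use the usual multi-index notation. With $a,\eta,A,B,S$ evaluated at time
$t$, the wave packets are
\begin{align*}
\phi_0(t)&=(\pi\hbar)^{-d/4}(\det A)^{-1/2}
\exp\left\{-\frac{y\cdot BA^{-1}y}{2\hbar}+\frac{i\,(\eta\cdot y+S)}{\hbar}\right\},\\
\phi_j(t)&=(j!)^{-1/2}\,(\mathcal A_1^*)^{j_1}\cdots(\mathcal A_d^*)^{j_d}\,\phi_0(t),\\
\mathcal A_p^*&=(2\hbar)^{-1/2}\sum_{q=1}^d\left[\,\overline{B}_{qp}\,y_q
-i\,\overline{A}_{qp}\,(-i\hbar\,\partial_{x_q}-\eta_q)\right].
\end{align*}
The square root of $\det A$ is chosen continuously in $t$. We take the
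following standard facts from \cite{H3}; they involve only the quadratic part
of $V$. The relations (\ref{cond}) hold for all $t$, and they make $A$
invertible and $\mathrm{Re}\,BA^{-1}$ positive definite. Each $\phi_j(t)$ is
thus a polynomial times a decaying Gaussian, and is continuously differentiable
in $t$ as an element of $L^2(\R^d)$. The $\phi_j(t)$ form an orthonormal basis
and satisfy
\begin{align}
y_i\,\phi_j&=\sqrt{\hbar/2}\ \sum_{p=1}^d\left(A_{ip}\sqrt{j_p+1}\ \phi_{j+e_p}
+\overline{A}_{ip}\sqrt{j_p}\ \phi_{j-e_p}\right),\label{ladder}\\
i\hbar\,\partial_t\phi_j&=\left(-\tfrac{\hbar^2}{2}\Delta+W\right)\phi_j.\label{quad}
\end{align}
Here $e_p$ is the $p$-th unit multi-index, and $W$ is the Taylor polynomial of
$V$ of degree two at $a(t)$. We write
$$
V\ =\ W+Z+R,
$$
so that $R$ is the remainder after the Taylor polynomial of degree $l+1$.

The operator $H$ is essentially self-adjoint on $C_0^\infty(\R^d)$, because $V$
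is locally square integrable and bounded below \cite[Theorem X.28]{RS}. The
domain of its closure therefore consists of all $f\in L^2$ for which the
distribution $-\frac{\hbar^2}2\Delta f+Vf$ lies in $L^2$.

Let $\F_n$ be the span of the $\phi_j(t)$ with $|j|\le n$, and let $P$ be the
orthogonal projection onto $\F_L$. For a finite sum
$f=\sum_jf_j\,\phi_j(t)$, define
$$
\|f\|_*\ =\ \sum_je^{|j|}\,|f_j|.
$$
These objects depend on $t$, which we omit from the notation. Clearly
\begin{equation}\label{norms}
\|f\|\le\|f\|_*,\qquad \|Pf\|_*\le\|f\|_*,\qquad
\|(1-P)f\|\le e^{-(L+1)}\|f\|_*.
\end{equation}

The hypotheses on $V$ enter through positive numbers $r,v,w$ such that
\begin{equation}\label{hyp}
\|A(t)\|\le w,\qquad
\frac{|\partial^mV(x)|}{m!}\ \le\ \frac{v}{r^{|m|}}\,
\exp\left\{\frac{|x-a(t)|^2}{r^2}\right\}
\end{equation}
for all $|t|\le T$, all $x\in\R^d$, and all multi-indices $m$. The next lemma
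is proved in Section 3.

\begin{lem}\label{mult}
Assume (\ref{hyp}), and suppose that
$\eps:=4d^2w\,r^{-1}\sqrt{\hbar(J+4l)}\le1/4$. Then, for $|t|\le T$ and
$f\in\F_L$,
$$
\|Zf\|_*\ \le\ 2v\,\eps^3\,\|f\|_*,\qquad\qquad
\|Rf\|\ \le\ 2e\,v\,\eps^{l+2}\,\|f\|_*.
$$
\end{lem}

Both theorems are consequences of the following proposition.

\begin{prop}\label{core}
Assume (\ref{hyp}), and set
\begin{equation}\label{gstar}
\kappa=9d^2w/r,\qquad
g_*=\min\left\{(4\kappa)^{-2},\ (4v\kappa^3T)^{-2}\right\}.
\end{equation}
Then (\ref{goal}) holds for $0<g\le g_*$, $\hbar>0$, and
$l=\max\{1,\lfloor g/\hbar\rfloor\}$.
\end{prop}

\begin{proof}
If $g/\hbar<J+1$, the right side of (\ref{goal}) exceeds $2$, and the claim
holds because $\psi_l$ and $\Psi$ are unit vectors. So let $g/\hbar\ge J+1$.
Then $l=\lfloor g/\hbar\rfloor$ and $\hbar(J+4l)\le5g$. With
$b=2v\eps^3/\hbar$, the definition of $g_*$ gives
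\begin{equation}\label{small}
\eps\ \le\ \kappa\sqrt g\ \le\ \frac14,\qquad\qquad
bT\ \le\ \frac{2v\kappa^3g^{3/2}\,T}{\hbar}\ \le\ \frac{g}{2\hbar}.
\end{equation}
In particular, Lemma \ref{mult} applies. We write $\psi=\psi_l$ and take
$0\le t\le T$. Negative times are treated in the same way.

The right side of (\ref{ode}) is the $k$-th coefficient of $PZ\psi$, and
$\|PZ\psi\|_*\le\hbar b\,\|\psi\|_*$ by the lemma. Integrate (\ref{ode}), take
absolute values, multiply by $e^{|k|}$, and sum over $k$. The result is
$\|\psi(t)\|_*\le\|\psi(0)\|_*+b\int_0^t\|\psi(s)\|_*\,ds$. By Gronwall's
inequality,
\begin{equation}\label{gron}
\|\psi(t)\|_*\ \le\ e^{bt}\,\|\psi(0)\|_*.
\end{equation}

Since $\psi$ is a Schwartz function and $R\psi\in L^2$ by the lemma, $\psi$ is
in the domain of $H$. From (\ref{ode}) and (\ref{quad}),
$$
\xi\ :=\ i\hbar\,\partial_t\psi-H\psi\ =\ PZ\psi-(V-W)\psi\ =\ -(1-P)Z\psi-R\psi.
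$$
We apply (\ref{norms}) and the lemma. As $L+1\ge l$ and $\eps\le1/e$, we get
\begin{equation}\label{res}
\|\xi\|\ \le\ \left(e^{-(L+1)}+e\,\eps^{l-1}\right)\hbar b\,\|\psi\|_*
\ \le\ (1+e^2)\,e^{-l}\,\hbar b\,\|\psi\|_*.
\end{equation}

The function $s\mapsto e^{isH/\hbar}\psi(s)$ equals $\Psi(0)$ at $s=0$, and its
derivative is $(i\hbar)^{-1}e^{isH/\hbar}\xi(s)$. Unitarity, (\ref{gron}),
(\ref{res}), and $1+e^2<9$ now yield
$$
\|\psi(t)-\Psi(t)\|\ \le\ 9\,e^{-l}\,\|\psi(0)\|_*\int_0^tb\,e^{bs}\,ds
\ \le\ 9\,e^{bT-l}\,\|\psi(0)\|_*.
$$
By (\ref{small}) and $l>g/\hbar-1$, we have $bT-l\le1-g/(2\hbar)$. The sum
(\ref{init}) has at most $(J+1)^d$ terms, so $\|\psi(0)\|_*\le e^J(J+1)^{d/2}$
by the Schwarz inequality. Since $9e<25$, this proves (\ref{goal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to verify (\ref{hyp}). Let $w$ and $\alpha$ be the maxima of
$\|A(t)\|$ and $|a(t)|$ for $|t|\le T$, and let
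$r=\min\{\delta/2,\,(2\tau)^{-1/2}\}$. The closed polydisc of radius $r$ about
$x\in\R^d$ lies in $D$. Its points satisfy $|z|\le|y|+\alpha+r\sqrt d$, and hence
$$
\tau|z|^2\ \le\ |y|^2/r^2+2\tau(\alpha+r\sqrt d)^2.
$$
Cauchy's estimate on this polydisc gives (\ref{hyp}) with
$v=M\exp\{2\tau(\alpha+r\sqrt d)^2\}$.
\end{proof}

\section{Proof of Lemma 2.1}

By (\ref{ladder}), $y_i\phi_j$ is a sum of at most $2d$ multiples of basis
vectors $\phi_k$ with $|k|\le|j|+1$. Each coefficient has modulus at most
$w\sqrt{\hbar(|j|+1)/2}$. Since $\sqrt2\,e<4$, it follows that
$$
\|y_i\phi_j\|_*\ \le\ 4dw\sqrt{\hbar(|j|+1)}\ \|\phi_j\|_*.
$$
We use the triangle inequality and apply one coordinate at a time. For every
$q\ge0$ and $f\in\F_q$, this gives $y^mf\in\F_{q+|m|}$ and
\begin{equation}\label{mono}
\|y^mf\|_*\ \le\ \left(4dw\sqrt{\hbar(q+|m|)}\right)^{|m|}\|f\|_*.
\end{equation}

Put $n=J+4l$, so that $L+l+2\le n$ and $4dw\sqrt{\hbar n}=r\eps/d$. There are
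at most $d^k$ multi-indices of length $k$. Thus (\ref{mono}) implies
\begin{equation}\label{degree}
\sum_{|m|=k}r^{-k}\,\|y^mf\|_*\ \le\ \eps^k\,\|f\|_*
\qquad\mbox{for }f\in\F_L\mbox{ and }k\le l+2.
\end{equation}
By (\ref{hyp}) at $x=a(t)$, the coefficient of $y^m$ in $Z$ has modulus at most
$vr^{-|m|}$. Hence
$\|Zf\|_*\le v\sum_{k\ge3}\eps^k\|f\|_*\le2v\eps^3\|f\|_*$, which is the first
assertion.

For the second, let $F\in\F_n$. The polynomial $|y|^{2k}$ is a sum of $d^k$
monomials of degree $2k$, counted with repetition. By (\ref{norms}) and
(\ref{mono}),
$$
r^{-2k}\,\big\|\,|y|^{2k}F\big\|\ \le\
d^k\,(\eps/d)^{2k}\,(1+2k/n)^k\,\|F\|_*\ \le\ \eps^{2k}\,(1+2k)^k\,\|F\|_*.
$$
Divide by $k!$ and sum over $k$. Since $(1+2k)^k/k!\le e^{1+2k}$ and
$(e\eps)^2\le e^2/16<1/2$, we obtain
\begin{equation}\label{gauss}
\big\|e^{|y|^2/r^2}F\big\|\ \le\ e\sum_{k\ge0}(e\eps)^{2k}\,\|F\|_*
\ \le\ 2e\,\|F\|_*.
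\end{equation}
Lagrange's formula expresses $R(x)$ through the derivatives of order $l+2$ at a
point of the segment from $a(t)$ to $x$. That point is within distance $|y|$ of
$a(t)$, so (\ref{hyp}) gives
$$
|R(x)|\ \le\ v\,e^{|y|^2/r^2}\sum_{|m|=l+2}r^{-|m|}\,|y^m|.
$$
For $f\in\F_L$, apply (\ref{gauss}) to each $F=y^mf\in\F_n$, and then use
(\ref{degree}) with $k=l+2$. This yields
$\|Rf\|\le2e\,v\,\eps^{l+2}\|f\|_*$.\qed

\section{Proof of Theorem 1.2}

Take $r=\delta/2$, and let $|t|\le T$. Then $|a(t)|\le|a(0)|+uT$, and
$\tau|y|\le|y|^2/r^2+\tau^2r^2/4$. On the polydisc of radius $r$ about $x$ we
therefore have
$$
\tau|z|\ \le\ |y|^2/r^2+\tau uT+\tau\big(|a(0)|+r\sqrt d\big)+\tau^2r^2/4.
$$
By Cauchy's estimate, (\ref{hyp}) holds with $v=v_0e^{\tau uT}$ and
$w=Ne^{\lambda T}$, where $v_0$ does not depend on $T$.

Let $\hbar<1$ and $T=T'|\log\hbar|$. Formula (\ref{gstar}) becomes
$$
g_*\ =\ \min\left\{C_1\,\hbar^{2\lambda T'},\ \
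C_2\,\hbar^{(6\lambda+2\tau u)T'}\,|\log\hbar|^{-2}\right\},
$$
with $C_1,C_2>0$ independent of $\hbar$. Because
$1-\sigma>(6\lambda+2\tau u)T'$, there is an $\hbar_0\in(0,1)$ such that
$\hbar^{1-\sigma}\le g_*$ for all $\hbar\le\hbar_0$. For these $\hbar$,
Proposition \ref{core} with $g=\hbar^{1-\sigma}$ gives the stated bound. For
$\hbar>\hbar_0$ the error is at most $2$, so it suffices to take
$C'\ge2\exp\{1/(2\hbar_0^\sigma)\}$ as well.\qed

\begin{thebibliography}{99}

\bibitem{CT} J.~M. Combes and L. Thomas, Asymptotic behaviour of eigenfunctions
for multiparticle Schr\"odinger operators, {\it Commun. Math. Phys.} {\bf 34}
(1973), 251--270.

\bibitem{CR} M. Combescure and D. Robert, Semiclassical spreading of quantum
wave packets and applications near unstable fixed points of the classical flow,
{\it Asymptotic Anal.} {\bf 14} (1997), 377--404.

\bibitem{GRP} M.~G. Ginzburg, S. Rademacher, and G. De Palma, Exponential
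concentration of fluctuations in mean-field boson dynamics, arXiv:2602.16658.

\bibitem{H1} G.~A. Hagedorn, Semiclassical quantum mechanics III: The large
order asymptotics and more general states, {\it Ann. Phys.} {\bf 135} (1981),
58--70.

\bibitem{H2} G.~A. Hagedorn, Semiclassical quantum mechanics IV: Large order
asymptotics and more general states in more than one dimension, {\it Ann. Inst.
H. Poincar\'e Phys. Th\'eor.} {\bf 42} (1985), 363--374.

\bibitem{H3} G.~A. Hagedorn, Raising and lowering operators for semiclassical
wave packets, {\it Ann. Phys.} {\bf 269} (1998), 77--104.

\bibitem{HJ1} G.~A. Hagedorn and A. Joye, Semiclassical dynamics with
exponentially small error estimates, {\it Commun. Math. Phys.} {\bf 207}
(1999), 439--465; arXiv:math-ph/9812025.

\bibitem{HJ2} G.~A. Hagedorn and A. Joye, Exponentially accurate semiclassical
dynamics: Propagation, localization, Ehrenfest times, scattering, and more
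general states, {\it Ann. Henri Poincar\'e} {\bf 1} (2000), 837--883;
arXiv:math-ph/9911036.

\bibitem{LL} C. Lasser and C. Lubich, Computing quantum dynamics in the
semiclassical regime, {\it Acta Numerica} {\bf 29} (2020), 229--401.

\bibitem{NR} P.~T. Nam and S. Rademacher, Exponential bounds of the
condensation for dilute Bose gases, arXiv:2307.10622.

\bibitem{RS} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics
II: Fourier Analysis, Self-Adjointness}, Academic Press, New York, 1975.

\bibitem{R} D. Robert, Propagation of coherent states in quantum mechanics and
applications, {\it S\'eminaires et Congr\`es} {\bf 15} (2007), 181--252.

\end{thebibliography}

\end{document}
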